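\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\wid}{\operatorname{wd}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bY}{\mathbf Y}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\title[Growth of verbal width]{Verbal width of acylindrically hyperbolic groups grows at least as $n/\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finitely generated acylindrically hyperbolic group and $w$ a proper group word. We prove that the largest $w$-length of an element of $w(G)$ in the ball of radius $n$ is at least of order $n/\log n$. This order is exact for cubes and for squares, and for squares we find the leading constant. For each $w$ we give a lower bound that does not depend on $G$ and is attained whenever $w(G)$ has finite index. If $G$ is hyperbolic, the bound $n/\log n$ holds for all but an exponentially small part of the ball.
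\end{abstract}

\maketitle

\section{Introduction}

Proper verbal subgroups of a non-elementary hyperbolic group have infinite width, by a theorem of Myasnikov and Nikolaev \cite{MN}. In this paper we find the slowest possible rate at which verbal length can grow in such a group, and more generally in an acylindrically hyperbolic group.

Let $F$ be the free group on $x_1,x_2,\ldots$ and let $w\in F$. A {\em $w$-value} in a group $G$ is an element $w(g_1,g_2,\ldots)^{\pm1}$. The $w$-values generate the {\em verbal subgroup} $w(G)$. The {\em $w$-length} $l_w(g)$ is the least number of $w$-values with product $g$, and $l_w(g)=\infty$ if $g\notin w(G)$. Let $e(w)$ be the greatest common divisor of the exponent sums of the variables in $w$, with $e(w)=0$ if they all vanish. The word $w$ is {\em proper} if $w\ne1$ and $e(w)\ne1$. When $G$ has a fixed finite generating set, with word length $|g|$, we define its {\em width function} by
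\[
\wid_w(G,n)=\max\{l_w(g)\mid g\in w(G),\ |g|\le n\}.
\]
Thus $w(G)$ has infinite width exactly when this function is unbounded.

Unboundedness for all proper words was proved by Rhemtulla \cite{Rh} for non-trivial free products other than the infinite dihedral group, and in \cite{MN} for non-elementary hyperbolic groups. Bestvina, Bromberg and Fujiwara \cite{BBF2} extended it to acylindrically hyperbolic groups. This class, studied in \cite{Os}, includes non-elementary relatively hyperbolic groups, most mapping class groups, and outer automorphism groups of non-abelian free groups. Infinite width also follows from triviality of the positive theory, which was established in \cite{CGN} for many groups acting on trees and in \cite{AF} for acylindrically hyperbolic groups.

Less is known about the rate of growth. If $e(w)=0$, it is at least linear, since some element has positive stable $w$-length \cite{CZ,BBF2}. If $e(w)\ge2$, the stable $w$-length vanishes identically. In this case the elements constructed in \cite[Section 4]{BBF2} have word length of order $k^2$ and $w$-length of order $k$. This gives a lower bound of order $\sqrt n$, the best that we have found in the literature.

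Our main result (Theorem~\ref{main}) raises this to $n/\log n$, for all proper words and all finitely generated acylindrically hyperbolic groups. For squares and cubes this is the true order in every such group. The theorem also gives the best possible bound for each word separately. We attach to $w$ a function $\rho_w$, defined in the free group of rank two, and show that $\wid_w(G,n)$ is always at least of order $\rho_w(n)$. The two orders agree if $w(G)$ has finite index, and for every $w$ this happens in some non-elementary hyperbolic group. For example, all finitely generated acylindrically hyperbolic groups have the same width function for $x^4$, up to equivalence.

Three further results complete the picture. For squares, the width function is asymptotic to $vn/(2\log n)$, where $v$ is the growth exponent of $G$ (Theorem~\ref{squares}). In a hyperbolic group, almost every element has $w$-length at least of order $n/\log n$ (Theorem~\ref{generic}). Finally, the growth can be faster than $n/\log n$ for power words: in a non-abelian free group it is at least linear for $x^d$ whenever $d$ is large and composite (Theorem~\ref{linear}).

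The proofs use several known ideas. Counting patterns modulo $e(w)$ is Rhemtulla's method, used also in \cite{MN,BBF2}. The use of subwords of logarithmic length, and the order $n/\log n$, appear in the work of Calegari--Maher \cite{CM} and Calegari--Walker \cite{CW} on stable commutator length of random elements. In place of the canonical representatives of \cite{MN} we use the standard paths of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. These do not depend on a system of equations, so our estimates are uniform in the number of $w$-values. The map to a free group in Section~\ref{se:big} is a non-commutative form of the Hull--Osin extension of quasimorphisms \cite{HO}, and resembles the maps between free groups in \cite{HS}. For squares we use surfaces, following Culler \cite{Cu}. Elements of a fixed genus in hyperbolic groups have recently been counted in \cite{CCN}.

We compute the order of $\rho_w$ only when $e(w)=0$ or the law $w=1$ implies the $2$-Engel law. In general it lies between $n/\log n$ and $n$. Two problems are left open.

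\begin{problem}
Is $\rho_w(n)$ of order $n/\log n$ whenever $e(w)\ge2$? Is this so for $w=x^4$?
\end{problem}

\begin{problem}
Is the width function of $x^p$ in a non-abelian free group at least linear for large primes $p$?
\end{problem}

\section{Preliminaries}

\subsection{Verbal length and width functions}
Every finitely generated group $G$ comes with a fixed finite symmetric generating set. We write $B(n)$ for the ball of radius $n$ and put $v=\lim\frac1n\log|B(n)|$. Logarithms are natural. We write $\alpha\preceq\beta$ if there is $C$ such that $\alpha(n)\le C\beta(Cn)$ for all large $n$, and $\alpha\asymp\beta$ if $\alpha\preceq\beta\preceq\alpha$. Our conventions are $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$.

The set of $w$-values is invariant under conjugation. It contains all $e(w)$-th powers, as one sees by substituting powers of a single element for the variables.

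For $g\in G$, let $\|g\|_w$ be the least number of factors in a decomposition of $g$ into $w$-values and conjugates of generators. This is a variant of the bi-invariant word norm studied in \cite{BGKM}. The metric $\|g^{-1}h\|_w$ is bi-invariant, and $\|g\|_w\le\min\{|g|,l_w(g)\}$. Let $F_r$ be the free group on $x_1,\ldots,x_r$, and put
\[
\rho_w(n)=\max\{\|u\|_w\mid u\in F_2,\ |u|\le n\}.
\]

\begin{theorem}\label{main}
Let $G$ be a finitely generated acylindrically hyperbolic group and $w$ a proper word. Then
\[
\wid_w(G,n)\succeq\rho_w(n)\succeq\frac n{\log n}.
\]
Moreover:
\begin{itemize}
\item[(a)] If $w(G)$ has finite index in $G$, then $\wid_w(G,n)\asymp\rho_w(n)$.
\item[(b)] If $e(w)\ge2$ and the law $w=1$ implies $[x,y,y]=1$, then $\wid_w(G,n)\asymp n/\log n$. This applies to $x^2$ and $x^3$.
\item[(c)] If $e(w)=0$, then $\rho_w(n)=n$.
\end{itemize}
\end{theorem}

By Ol'shanskii \cite[Theorem 2]{Ol}, every non-cyclic subgroup of $F_2$ maps onto some non-elementary hyperbolic quotient of $F_2$. Applied to $w(F_2)$, this gives a non-elementary hyperbolic group with $w(G)=G$. So by (a), the bound $\rho_w$ cannot be improved for any $w$, even among hyperbolic groups.

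\begin{theorem}\label{squares}
For an acylindrically hyperbolic group $G$ with any finite generating set,
\[
\wid_{x^2}(G,n)=\Bigl(\frac v2+o(1)\Bigr)\frac n{\log n}.
\]
\end{theorem}

\begin{theorem}\label{generic}
Let $G$ be a non-elementary hyperbolic group and $w$ a proper word. There is $\kappa>0$ such that, for all large $n$, at most $e^{(v-\kappa)n}$ elements $g\in B(n)$ satisfy $l_w(g)\le\kappa n/\log n$.
\end{theorem}

If $w(G)$ has finite index, these elements form an exponentially small part of $w(G)\cap B(n)$.

\begin{theorem}\label{linear}
Let $G$ be a finitely generated acylindrically hyperbolic group and $w$ a proper word. Suppose that $w$ is a law in $(\mathbb Z/p)\wr Q$ for some prime $p$ and some infinite quotient $Q$ of $G$. Then $\wid_w(G,n)\succeq n$.
\end{theorem}

This applies to $x^{pk}$ whenever $G/G^k$ is infinite. Every non-elementary hyperbolic group admits such a $k$ \cite{IO}. In a non-abelian free group all sufficiently large $k$ will do \cite{Ly}, so there the theorem covers $x^d$ for all sufficiently large composite $d$.

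\subsection{Hyperbolic geometry}\label{sub:geom}
From now on $G$ is a finitely generated acylindrically hyperbolic group and $w$ is a proper word. Fix a non-elementary acylindrical action of $G$ on a geodesic hyperbolic space $\mathcal H$ with base point $o$. If $G$ is hyperbolic, we take its Cayley graph and $o=1$.

By ping-pong, $G$ contains a free subgroup of rank two whose non-trivial elements are loxodromic. Its $w$-verbal subgroup is free and non-cyclic. Choose a non-trivial element $f$ of that verbal subgroup, and let $E$ be the maximal virtually cyclic subgroup of $G$ containing $f$ \cite[Lemma 6.5]{DGO}. Then $f\in w(G)$, and we can also fix an element $c\in w(G)\setminus E$. Since $f$ is loxodromic, $|E\cap B(n)|=O(n)$.

Put $\bY=G/E$. For $Y\in\bY$, let $\pi_Y$ be the nearest point projection of $\mathcal H$ to the quasiconvex set $Yo$. For points or subsets $p,q$ of $\mathcal H$, put $d^\pi_Y(p,q)=\diam(\pi_Y(p)\cup\pi_Y(q))$. We use three standard properties of projections in hyperbolic spaces. There is a constant $C$ such that, for all $Y$ and all geodesics $[p,q]$:
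\begin{itemize}
\item[(H1)] $d_Y^\pi(p,q)\le\operatorname{dist}(p,q)+C$;
\item[(H2)] if $d_Y^\pi(p,q)>C$, then $[p,q]$ passes within $C$ of $Yo$;
\item[(H3)] $\diam\pi_Y([p,q])\le d^\pi_Y(p,q)+C$.
\end{itemize}
The value of $C$ may change from one statement to the next.

The functions $d_Y^\pi(Xo,Zo)$ satisfy the projection axioms of \cite{BBF1}; see also \cite[Section 4.5]{DGO}. By \cite[Theorem 4.1]{BBFS}, they can be changed by a uniformly bounded amount into $G$-invariant functions $d_Y(X,Z)\ge0$, defined for $X,Z\ne Y$, with the following properties for some $\theta>0$:
\begin{itemize}
\item[(P1)] $d_Y$ is symmetric and satisfies the triangle inequality;
\item[(P2)] $d_Y(X,X)\le\theta$;
\item[(P3)] if $d_Y(X,Z)>\theta$, then $d_Z(X,U)=d_Z(Y,U)$ for all $U\ne Z$;
\item[(P4)] given $X$ and $Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$.
\end{itemize}
By (H1), and since $f$ has positive stable translation length,
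\begin{align}
d_E(gE,hE)&\le C(|g|+|h|)&&(g,h\notin E),\label{eq:lip}\\
d_E(X,f^jX)&\ge|j|/C-C&&(X\ne E,\ j\in\mathbb Z).\label{eq:twist}
\end{align}

\begin{lemma}\label{le:double}
There is $C$ such that $|EbE\cap B(n)|\le Cn^2$ for all $b\notin E$ and $n\ge1$.
\end{lemma}
\begin{proof}
The set $EbE$ is a union of at most $[E:\langle f\rangle]^2$ double cosets of $\langle f\rangle$. Suppose that $g$ and $g'=f^igf^j$ lie in $B(n)\setminus E$. Then $g'E=f^igE$, so \eqref{eq:lip} and \eqref{eq:twist} give $|i|=O(n)$. Passing to inverses gives $|j|=O(n)$.
\end{proof}

\subsection{Standard paths}
For $K\ge2\theta$, let $\bY_K(X,Z)$ be the finite set of all $Y\ne X,Z$ with $d_Y(X,Z)>K$. By \cite[Lemma 2.2, Proposition 2.3]{BBFS}, it is linearly ordered by
\begin{equation}\label{eq:order}
U<V\iff d_U(X,V)>\theta\iff d_V(U,Z)>\theta.
\end{equation}
The {\em standard path} $[X,Z]=[X,Z]_K$ starts at $X$, visits $\bY_K(X,Z)$ in this order, and ends at $Z$. It has no edges if $X=Z$. Standard paths are $G$-equivariant, and $[Z,X]$ is the reverse of $[X,Z]$. The next two lemmas are versions of results in \cite[Sections 2, 3]{BBFS}, and we prove them in the form that we need.

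\begin{lemma}\label{le:split}
If $Y\in\bY_K(X,Z)$, then $[X,Z]=[X,Y][Y,Z]$. Moreover, $d_U(X,Z)=d_U(X,Y)$ for $U\in\bY_K(X,Y)$, and $d_U(X,Z)=d_U(Y,Z)$ for $U\in\bY_K(Y,Z)$.
\end{lemma}
\begin{proof}
By (P2) and (P3) we have $X\ne Z$, $d_Z(X,Y)\le\theta$ and $d_X(Y,Z)\le\theta$. Let $U\notin\{X,Y,Z\}$. Then $d_Y(X,U)>\theta$ or $d_Y(Z,U)>\theta$. In the first case (P3) gives $d_U(X,Y)\le\theta$ and $d_U(X,Z)=d_U(Y,Z)$. The second case is symmetric. So $\bY_K(X,Z)$ is the disjoint union of $\bY_K(X,Y)$, $\{Y\}$ and $\bY_K(Y,Z)$, with the stated equalities. The orders agree by \eqref{eq:order}.
\end{proof}

\begin{lemma}\label{le:tripod}
For any $X_1,X_2,X_3\in\bY$ there are paths $s_i,t_i$ such that $[X_i,X_{i+1}]=s_it_is_{i+1}^{-1}$ (indices modulo $3$) and each $t_i$ has at most three edges.
\end{lemma}
\begin{proof}
We use induction on the perimeter. If a corner lies on the opposite side, Lemma~\ref{le:split} gives the claim with trivial $t_i$. If the two sides issuing from $X_i$ share an interior vertex $U$, both begin with $[X_i,U]$, and we replace $X_i$ by $U$.

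In the remaining case we show that every side has at most three edges. Suppose that $U_1<U_2<U_3$ are interior vertices of $[X_1,X_2]$. By the triangle inequality and symmetry we may assume $d_{U_2}(X_1,X_3)>\theta$. Since $d_{U_1}(X_1,U_2)>K$, property (P3) gives $d_{U_2}(U_1,X_3)>\theta$. A second use of (P3) gives $d_{U_1}(X_1,X_3)=d_{U_1}(X_1,U_2)>K$. So $U_1$ is interior to two sides, a contradiction.
\end{proof}

The {\em type} of a pair $(gE,hE)$ of distinct cosets is the double coset $Eg^{-1}hE$. We regard types as letters of an alphabet with involution $D\mapsto D^{-1}$. A letter may be its own inverse. Let $\sigma(g)=\sigma_K(g)$ be the word formed by the types of the edges of $[E,gE]_K$. Then $\sigma(g^{-1})$ is the formal inverse of $\sigma(g)$. By Lemma~\ref{le:tripod}, whenever $g_1g_2g_3=1$ there are words $s_i,t_i$ such that, letter for letter,
\begin{equation}\label{eq:tripod}
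\sigma(g_i)=s_it_is_{i+1}^{-1},\qquad|t_i|\le3.
\end{equation}

\section{Big powers products}\label{se:big}

For $g\notin E$, the {\em profile} of $g$ is the sequence of numbers $d_Y(E,gE)$, where $Y$ runs in order through $\bY_{2\theta}(E,gE)$. The {\em height} $\hgt(g)$ is the largest term of the profile, or $2\theta$ if the profile is empty. Both depend only on $EgE$, and inverting $g$ reverses the profile. The word $\sigma_K(g)$ is the single letter $EgE$ if and only if $\hgt(g)\le K$.

Consider a product
\begin{equation}\label{eq:big}
g=e_0b_1e_1b_2\cdots b_ke_k,\qquad e_i\in E,\quad b_i\notin E.
\end{equation}
Its {\em gaps} are the numbers $\omega_i=d_E(b_i^{-1}E,e_ib_{i+1}E)$, $1\le i<k$. Its {\em vertices} are $Y_0=E$ and $Y_i=e_0b_1\cdots e_{i-1}b_iE$. By \eqref{eq:twist}, if $b_i,b_{i+1}$ are fixed and $e_i=f^j$, then $\omega_i\to\infty$ as $|j|\to\infty$.

\begin{lemma}\label{le:big}
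Suppose that all gaps in \eqref{eq:big} exceed $K\ge2\theta$. Then $[E,gE]_K$ is the concatenation of the paths $[Y_{i-1},Y_i]_K$, so $\sigma_K(g)=\sigma_K(b_1)\cdots\sigma_K(b_k)$. The profile of $g$ is $(P_1,\omega_1,P_2,\ldots,\omega_{k-1},P_k)$, where $P_i$ is the profile of $b_i$.
\end{lemma}
\begin{proof}
By invariance, $\omega_i=d_{Y_i}(Y_{i-1},Y_{i+1})$. We claim that $d_{Y_i}(Y_0,Y_{i+1})=\omega_i$. This is clear for $i=1$. If it holds for $i-1$, then $d_{Y_{i-1}}(Y_0,Y_i)>\theta$, so $Y_0\ne Y_i$ and (P3) gives it for $i$. Now apply Lemma~\ref{le:split} repeatedly, with thresholds $K$ and $2\theta$.
\end{proof}

\begin{lemma}\label{le:letter}
There are elements $b\in w(G)\setminus E$ of arbitrarily large height with $EbE\ne Eb^{-1}E$.
\end{lemma}
\begin{proof}
Take $b=cf^icf^jc$, with gaps $2\theta<\omega_1<\omega_2$ and $\omega_2$ as large as desired. Its profile $(P,\omega_1,P,\omega_2,P)$ differs from its reverse.
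\end{proof}

\begin{prop}\label{pr:embed}
For every $r$ there are a homomorphism $\iota\colon F_r\to w(G)$ and a constant $C_r$ such that
\[
\|u\|_w\le C_r\|\iota(u)\|_w\le C_r\,l_w(\iota(u))\qquad(u\in F_r).
\]
The first norm is taken in $F_r$, and the other two lengths in $G$.
\end{prop}
\begin{proof}
Choose $b_1,\ldots,b_r$ as in Lemma~\ref{le:letter} with distinct heights, and let $K$ exceed these heights. Put $D_i=Eb_iE$. The $2r$ letters $D_i^{\pm1}$ are distinct. Define $\varphi\colon G\to F_r$ by replacing each $D_i^{\pm1}$ in $\sigma_K(g)$ with $x_i^{\pm1}$ and erasing all other letters.

We have $\varphi(g^{-1})=\varphi(g)^{-1}$. By \eqref{eq:tripod}, $\varphi(g)\varphi(h)\varphi(gh)^{-1}$ is conjugate to a word of length at most $9$. So in the bi-invariant metric of $F_r$, the element $\varphi(h_1\cdots h_N)$ is within $9N$ of $\varphi(h_1)\cdots\varphi(h_N)$. In particular, the image of a $w$-value is within $9|w|$ of a $w$-value. The image of a conjugate of a generator $a$ is within $27$ of a conjugate of $\varphi(a)$. Hence $\|\varphi(g)\|_w\le C_r\|g\|_w$ for some $C_r$ and all $g\in G$.

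Put $\iota(x_i)=f^{iN}b_if^{iN}$. If $u$ is a non-empty reduced word, then $\iota(u)$ is a product \eqref{eq:big} of elements $b_i^{\pm1}$ separated by non-trivial powers of $f^N$. Fix $N$ so large that all gaps of all such products exceed $K$. Lemma~\ref{le:big} gives $\varphi(\iota(u))=u$, and the inequality follows.
\end{proof}

For Theorem~\ref{squares} we need an alphabet of nearly full growth. The choice of separators below is a form of the extension lemma of \cite{AL,Ya}.

\begin{lemma}\label{le:many}
Suppose that $w(G)$ has finite index, and let $\varepsilon>0$. There is $K$ such that, for arbitrarily large $M$, there is a set $\Sigma$ of at least $e^{(v-\varepsilon)M}$ letters with the following property: for every $m$, every word in $\Sigma^m$ equals $\sigma_K(g)$ for some $g\in w(G)\cap B(mM)$.
\end{lemma}
\begin{proof}
By \eqref{eq:twist}, for each $K$ there is a power $f_K$ of $f$ with $d_E(Z,f_KZ)>2K$ for all $Z\ne E$. For any $X\ne E$, one of $d_E(X,Z)$ and $d_E(X,f_KZ)$ then exceeds $K$. So any $b_1,\ldots,b_k\notin E$ can be joined into a product \eqref{eq:big} with $e_0=e_k=1$, $e_i\in\{1,f_K\}$, and all gaps greater than $K$.

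The set $w(G)\cap B(n)$ has $e^{(v+o(1))n}$ elements. By \eqref{eq:tripod}, the length of $\sigma_{2\theta}(g)$ is $O(|g|)$. Lemma~\ref{le:double} and the pigeonhole principle give a set $S\subseteq(w(G)\cap B(n))\setminus E$ of size $e^{(v+o(1))n}$ whose elements lie in distinct double cosets and have profiles of the same length. Fix $n$ and $S$ with
\[
\log|S|>(v-\varepsilon)(n+|f_{2\theta}|).
\]

Join each $k$-tuple of elements of $S$ into a product $b$ as above, with threshold $2\theta$. Only finitely many gaps can occur. By Lemma~\ref{le:big}, the heights of these products are bounded by a number $K$ independent of $k$. The vertices $Y_i$ occupy positions on $[E,bE]_{2\theta}$ that do not depend on the tuple. Thus $EbE$ determines the types of all pairs $(Y_{i-1},Y_i)$, and hence the tuple.

Let $\Sigma$ consist of these $|S|^k$ double cosets, and put $M=k(n+|f_{2\theta}|)+|f_K|$. For large $k$ we have $|\Sigma|\ge e^{(v-\varepsilon)M}$. To realize a word in $\Sigma^m$, join the corresponding products $b$ with threshold $K$ and apply Lemma~\ref{le:big}.
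\end{proof}

\section{Counting subwords}

In the next lemma, $\sigma$ is either a map $\sigma_K$ on $G$, or the map that assigns to an element of $F_2$ its reduced word. Both satisfy \eqref{eq:tripod}. For a word $z$, let $\Delta_z(g)$ be the number of occurrences of $z$ in $\sigma(g)$ minus the number of occurrences of $z^{-1}$. Overlapping occurrences are counted. Let $\gamma_L(g)$ be the number of words $z$ of length $L$ with $\Delta_z(g)\notin e(w)\mathbb Z$.

\begin{lemma}\label{le:gamma}
For $L\ge2$ we have $\gamma_L(g)\le18|w|L\,l_w(g)$. For reduced words in $F_2$ we also have $\gamma_L(g)\le18|w|L\,\|g\|_w$.
\end{lemma}
\begin{proof}
Let $g_1g_2g_3=1$. In the sum $\sum_i\Delta_z(g_i)$, the contributions of subwords lying inside $s_i$ and inside $s_i^{-1}$ cancel. Each $\sigma(g_i)$ has at most $L+2$ other subwords of length $L$, and each of them affects at most two words $z$. So the sum vanishes for all but $6(L+2)\le12L$ words $z$. Since $\Delta_z(g^{-1})=-\Delta_z(g)$, induction gives
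\[
\Delta_z(h_1\cdots h_N)=\Delta_z(h_1)+\cdots+\Delta_z(h_N)
\]
for all but $12LN$ words $z$.

Write each $w$-value in a decomposition of $g$ as a product of $|w|$ factors, one for each letter of $w$. Their total contribution to the right side lies in $e(w)\mathbb Z$. In $F_2$, write each conjugate of a generator as a product $h^{-1}ah$ of three factors. Their contribution is $\Delta_z(a)=0$. Both claims follow, since $|w|\ge2$.
\end{proof}

For squares we use a finer count.

\begin{lemma}\label{le:surface}
Let $\Sigma$ be a set of $q$ letters, and let $m,l\ge1$. At most $24^mm^lq^{m/2+9l}$ words in $\Sigma^m$ have the form $\sigma_K(g)$ with $g$ a product of $l$ squares.
\end{lemma}
\begin{proof}
Let $g=h_1^2\cdots h_l^2$. Take a polygon with sides labeled $h_1,h_1,\ldots,h_l,h_l,g^{-1}$, and cut it by diagonals into $2l-1$ triangles. Each side or diagonal represents an element $h\in G$. Mark on it one point for each letter of $\sigma(h)$. By \eqref{eq:tripod}, in each triangle all but at most nine marked points can be joined in pairs by disjoint arcs, so that joined letters are equal up to inversion.

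Glue together the two sides labeled $h_i$, for each $i$. We get a surface $S$ with one boundary circle and $\chi(S)=1-l$. Follow the arcs from a marked point of $\partial S$. We arrive either at another marked point of $\partial S$ or at one of at most $18l$ dead ends. Thus all but at most $18l$ positions of $\sigma(g)$ are paired by disjoint arcs in $S$, and paired letters are equal up to inversion. Let $k\le m/2$ be the number of these arcs.

We bound the number of possible pairings of $2k$ given positions. Take a regular neighborhood of the union of $\partial S$ and the $k$ arcs, and cap with discs all its boundary circles except $\partial S$. The resulting surface $S'$ has $\chi(S')\ge\chi(S)$. The arcs cut it into $k+\chi(S')$ discs. Reglue these along $k+\chi(S')-1$ arcs to obtain a single disc. The number of arcs that remain cut is $j=1-\chi(S')\le l$.

On the boundary of this disc we see the endpoints of $k-j$ disjoint arcs, and $2j$ copies of cut arcs. Record the former by matching brackets and the latter by stars. This is a word of length $2k$ in three symbols. Together with a pairing of the stars and an orientation for each of the $j$ gluings, it determines $S'$ with its arcs. It remains to specify the first paired position and the direction of $\partial S$. So the number of pairings is at most
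\[
3^m\cdot m^l\cdot2^{m/2}\cdot2m.
\]

There are at most $2^m$ choices for the set of paired positions. Given the pairing, there are at most $2^{m/2}q^{m/2+9l}$ choices for the letters. Multiply these bounds and use $2m\le2^m$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{se:main}

{\bf The lower bounds.} Apply Proposition~\ref{pr:embed} with $r=2$. Since $|\iota(u)|=O(|u|)$, we get $\wid_w(G,n)\succeq\rho_w(n)$.

Let $u$ be a de Bruijn word: a positive word in $x_1,x_2$ of length $2^L+L-1$ that contains every positive word of length $L$ exactly once. Then $\Delta_z(u)=1$ for $2^L$ words $z$, and $1\notin e(w)\mathbb Z$. By Lemma~\ref{le:gamma},
\[
\rho_w(2^{L+1})\ge\frac{2^L}{18|w|L}\qquad(L\ge2).
\]
Hence $\rho_w(n)\succeq n/\log n$.

\medskip
{\bf Part (a).} A subgroup of finite index is finitely generated and undistorted. So there is an epimorphism $\psi\colon F_r\to w(G)$ such that every $g\in w(G)\cap B(n)$ equals $\psi(u)$ for some $u$ of length $O(n)$. The map $\psi$ takes $w$-values to $w$-values, and conjugates of generators to elements of bounded $w$-length. Therefore $l_w(g)=O(\|u\|_w)$. Proposition~\ref{pr:embed}, applied to the group $F_2$, gives $\|u\|_w\le C\rho_w(C|u|)$. Hence $\wid_w(G,n)\preceq\rho_w(n)$.

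\medskip
{\bf Part (b).} Put $d=e(w)$. We use the following classical facts \cite[Section 12.3]{Ro}. Groups of exponent $2$ or $3$ satisfy the $2$-Engel law $[x,y,y]=1$. A $2$-Engel group is nilpotent of class at most $3$ and satisfies $[x,y,z]=[y,z,x]$, and each of its elements commutes with its own conjugates. In particular, $G/w(G)$ is a finitely generated nilpotent group of finite exponent, so it is finite. By (a), it suffices to show that $\rho_w(n)\preceq n/\log n$.

In a $2$-Engel group, $[x,yz]=[x,z][x,y][x,y,z]$ and $[x,[y,z]]=[x,y,z]^{-1}$. It follows that $[x,yz[y,z]]=[x,y][x,z]$, and hence
\begin{equation}\label{eq:engel}
[x,y]\,x^z=x\,[x,yz[y,z]].
\end{equation}
This property of normal closures in $2$-Engel groups is familiar from the study of definable principal congruences \cite{BL,Ba}.

The two sides of \eqref{eq:engel} differ by a fixed element of $w(F_3)$, of $w$-length $C_0$, say. So after any substitution in $F_2$ they are within $C_0$ of each other in the bi-invariant metric. By induction on $N$, any product of $N$ conjugates of an element $b\ne1$ of $F_2$ is within $C_0N$ of $b^N[b,y]$ for some $y$. Since $d$-th powers are $w$-values, $\|b^N\|_w\le d|b|$. Also $\|[b,y]\|_w\le2|b|$. Thus
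\begin{equation}\label{eq:merge}
\|b^{z_1}\cdots b^{z_N}\|_w\le C_0N+(d+2)|b|.
\end{equation}

Let $|u|\le n$ with $n$ large, and put $L=\lfloor\log n/(2\log4)\rfloor$. Cut $u$ into at most $n/L$ blocks of length $L$ and a shorter remainder. There are at most $4^L\le\sqrt n$ different blocks. Deleting all $N$ blocks equal to a given word $b$ changes the product by a product of $N$ conjugates of $b$. Doing this for each $b$ in turn and using \eqref{eq:merge}, we obtain
\[
\|u\|_w\le C_0n/L+(d+2)L\sqrt n+L=O(n/\log n).
\]

\medskip
{\bf Part (c).} If $e(w)=0$, the exponent sum of $x_1$ vanishes on $w$-values. So $\|x_1^n\|_w=n$. This completes the proof of Theorem~\ref{main}.\qed

\medskip
{\sc Remark.} The lower bounds hold for every finitely generated group $\widetilde G$ that maps onto $G$. Indeed, $\iota$ lifts to a homomorphism $F_2\to w(\widetilde G)$, and homomorphisms do not increase $w$-length.

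\section{Proof of Theorem~\ref{squares}}

Here $w=x^2$, and $w(G)$ has finite index. Note that $v>0$. Fix a small $\varepsilon>0$.

\medskip
{\bf The lower bound.} Take $K$, $M$ and $\Sigma$ from Lemma~\ref{le:many}. Put $q=|\Sigma|$, $m=\lfloor n/M\rfloor$ and $l=\wid_w(G,n)$. Every word in $\Sigma^m$ is $\sigma_K(g)$ for some product $g$ of $l$ squares. Lemma~\ref{le:surface} gives $q^m\le24^mm^lq^{m/2+9l}$, that is,
\[
l\ge m\,\frac{\frac12\log q-\log24}{\log m+9\log q}.
\]
Therefore
\[
\liminf_{n\to\infty}\frac{\log n}n\wid_w(G,n)\ge\frac{v-\varepsilon}2-\frac{\log24}M.
\]
Now let $M\to\infty$ and $\varepsilon\to0$.

\medskip
{\bf The upper bound.} Put $L=\lfloor(1-\varepsilon)v^{-1}\log n\rfloor$, so that $|B(L)|\le n^{1-\varepsilon/2}$ for large $n$. Write $g\in w(G)\cap B(n)$ as a product of at most $n/L+1$ elements of $B(L)$. Arrange equal factors in disjoint pairs, leaving at most $|B(L)|$ factors unpaired. Move the unpaired factors to the right end, one at a time. Each move changes the product by a commutator, which is a product of three squares. We arrive at a product $g'h$, where $g'$ consists of the paired factors and $|h|\le L|B(L)|$.

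The element $g'$ is a value of a positive word in $k\le n/(2L)+1$ variables, each occurring exactly twice. By the normal form for quadratic words \cite[Proposition I.7.6]{LS}, an automorphism of $F_k$ takes such a word to $x_1^2\cdots x_j^2$ with $j\le k$. So $l_w(g')\le k$. It follows that $h\in w(G)$, and $l_w(h)=O(|h|)$ because $w(G)$ has finite index. Altogether,
\[
l_w(g)\le\frac n{2L}+O(L|B(L)|)=\Bigl(\frac v{2(1-\varepsilon)}+o(1)\Bigr)\frac n{\log n}.
\]
Letting $\varepsilon\to0$ completes the proof.\qed

\section{Proof of Theorem~\ref{generic}}

In this section $G$ is hyperbolic and $\mathcal H$ is its Cayley graph. We use two results on growth. By Coornaert \cite{Co}, $|B(n)|\le Ce^{vn}$. By Yang \cite[Theorem C]{Ya} (see also \cite{AL}), there is $R$ with the following property. Given $z\in G$, consider the elements $b$ for which some geodesic $[1,b]$ does not pass within $R$ of both $t$ and $tz$ for any $t\in G$. These elements form a set of growth exponent less than $v$.

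\begin{lemma}\label{le:gap}
For every $K$ there are $\eta>0$ and $C_K$ such that, for all $n$, the ball $B(n)$ contains at most $C_Ke^{(v-\eta)n}$ elements $b\notin E$ with $\hgt(b)\le K$.
\end{lemma}
\begin{proof}
Take $z=cf^jcf^jcf^jc$ with $j$ large. By Lemma~\ref{le:big}, there are three distinct cosets $Y$ for which $d^\pi_Y(1,z)$ is as large as we wish. Suppose that a geodesic $[1,b]$ passes within $R$ of $t$ and $tz$. By (H1) and (H3), $d^\pi_{tY}(1,b)\ge d_Y^\pi(1,z)-C$ for these three cosets. One of the cosets $tY$ differs from both $E$ and $bE$, so $\hgt(b)>K$ if $j$ is large enough. Yang's theorem now applies.
\end{proof}

Let $g\in B(n)$ with $l=l_w(g)\le\kappa n/\log n$, where $n$ is large. We may ignore the $O(n)$ elements of $E$. We will choose a small $\varepsilon>0$, then $K$, and then $\kappa$. Constants denoted by $C$ do not depend on these choices.

\medskip
{\bf Cutting $g$ into pieces.} Let $Y_0,\ldots,Y_k$ be the vertices of $[E,gE]_K$. If $K$ is large, a geodesic $[1,g]$ contains points $p_0=1,p_1,\ldots,p_k=g$, in this order, with $p_i$ within $C$ of $Y_i$. Indeed, suppose that $p_{i-1}$ has been found and $i<k$. By Lemma~\ref{le:split}, $d_{Y_i}(Y_{i-1},Y_k)>K$. By (P2) and (H1), $d^\pi_{Y_i}(p_{i-1},g)$ is at least $K$ minus a constant, so (H2) provides $p_i\in[p_{i-1},g]$.

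Choose $y_i\in Y_i$ within $C$ of $p_i$, with $y_0=1$ and $y_k=g$, and put $g_i=y_{i-1}^{-1}y_i$. Then $g=g_1\cdots g_k$, the $i$-th letter of $\sigma_K(g)$ is $D_i=Eg_iE$, and $\hgt(g_i)\le K$. Moreover,
\[
\sum_i|g_i|\le n+2Ck,\qquad K<d_{Y_i}(Y_{i-1},Y_{i+1})\le C(|g_i|+|g_{i+1}|),
\]
where the last inequality is \eqref{eq:lip}. Summation gives $(k-1)K\le2C(n+2Ck)$. Given $\varepsilon$, we can therefore fix $K$ so that $k\le\varepsilon n$ for all large $n$. For small $\varepsilon$ we also have $\sum|g_i|\le2n$.

\medskip
{\bf Recording repetitions.} Put $L=\lceil\log n\rceil$. Call an occurrence in $\sigma_K(g)$ of a word $z$ of length $L$ {\em bad} if $z$ has no other occurrence and $z^{-1}$ has none at all. In that case $\Delta_z(g)=1$. By Lemma~\ref{le:gamma}, there are at most $18|w|Ll$ bad occurrences. Choosing a suitable residue of the starting position modulo $L$, we cover all but at most $2L$ letters by consecutive blocks of length $L$, at most $18|w|l$ of which are bad.

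As in Lempel--Ziv compression, for every other block $z$ we record a pointer, either to a different occurrence of $z$ or to an occurrence of $z^{-1}$. The pointer links each position $i$ of the block to a position $j$ with $D_j=D_i^{\pm1}$. The map $i\mapsto j$ is a non-trivial translation or a reflection, so it fixes at most one position of the block.

Let $\mathcal P$ be the partition of $\{1,\ldots,k\}$ generated by all these links. For large $n$, the number $s$ of its singleton classes satisfies
\[
s\le18|w|Ll+k/L+2L\le20|w|\kappa n.
\]
The number of possibilities for $(k,\mathcal P)$ is at most $nL(2n+1)^{\varepsilon n/L}\le e^{2\varepsilon n}$. Let $T$ be the sum of $|g_i|$ over all singletons $\{i\}$.

\medskip
{\bf Case 1: $T\le n/2$.} We specify $g$ by giving $(k,\mathcal P)$, then the lengths $|g_i|$, then one shortest piece from each class, and then the remaining pieces. There are at most $\binom{2n}k$ choices for the lengths. The shortest pieces have total length at most
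\[
\tfrac12\Bigl(T+\sum|g_i|\Bigr)\le\tfrac34n+C\varepsilon n,
\]
and each can be chosen in at most $Ce^{v|g_i|}$ ways. Each remaining piece $g_j$ lies in one of two known double cosets, so by Lemma~\ref{le:double} it can be chosen in at most $2C|g_j|^2$ ways. Finally, $\prod|g_j|\le(2n/k)^k$. Hence the number of elements $g$ in this case is at most
\[
\exp\Bigl(\bigl(\tfrac34v+O(\varepsilon\log\tfrac1\varepsilon)\bigr)n\Bigr),
\]
with an implied constant independent of $K$. Fix $\varepsilon$ so that this is at most $e^{4vn/5}$. This also fixes $K$, and with it $\eta$ and $C_K$.

\medskip
{\bf Case 2: $T>n/2$.} Write $g=h_0g_{i_1}h_1\cdots g_{i_s}h_s$, where $i_1<\cdots<i_s$ are the singletons and each $h_j$ is the product of the intermediate pieces. Since the points $p_i$ lie in order on a geodesic, these $2s+1$ factors have total length at most $n+2C(2s+1)$. There are $\exp(O(\kappa\log\frac1\kappa)n)$ choices for $s$ and the lengths of the factors. Count the $h_j$ by Coornaert's bound and the $g_{i_j}$ by Lemma~\ref{le:gap}. The number of elements $g$ in this case is then at most
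\[
\exp\Bigl(\bigl(v-\tfrac12\eta+O(\kappa\log\tfrac1\kappa)\bigr)n\Bigr),
\]
with an implied constant independent of $\kappa$.

For sufficiently small $\kappa$ and all large $n$, the total count is less than $e^{(v-\kappa)n}$.\qed

\section{Proof of Theorem~\ref{linear}}

Write $Q=G/H$. Since $w$ is a law in $Q$, we have $f,c\in w(G)\le H$. So $E$ has finite image in $Q$. Put $\Omega=G/HE$. The semidirect product $\Gamma=(\mathbb Z/p)[\Omega]\rtimes Q$ is a quotient of $(\mathbb Z/p)\wr Q$, so $w$ is a law in $\Gamma$.

Take points on a geodesic ray in $Q$, equally spaced at a distance greater than the diameter of the image of $E$. Lifting the increments to $G$, we obtain a sequence $a_1,a_2,\ldots$ with finitely many distinct terms, such that the points $a_1\cdots a_iHE\in\Omega$ are all different. Replacing $a_i$ by $a_ic$ if necessary, we may assume $a_i\notin E$. Choose $b$ as in Lemma~\ref{le:letter}, with height greater than all $\hgt(a_i)$. Put $K=\hgt(b)$ and $D=EbE$.

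Assign to an oriented edge $(X,Z)$ of type $D$ the image of $X$ in $\Omega$, viewed as an element of $(\mathbb Z/p)[\Omega]$. Assign the negative of this element to the reversed edge, and zero to edges of all other types. Let $\xi(g)$ be the sum along $[E,gE]_K$. Then $\xi(g^{-1})=-g^{-1}\xi(g)$. By Lemma~\ref{le:tripod}, the support of $\xi(gh)-\xi(g)-g\xi(h)$ has at most nine points.

Put $\Phi(g)=(\xi(g),gH)\in\Gamma$. Then $\Phi(g^{-1})=\Phi(g)^{-1}$, and $\xi(h_1\cdots h_N)$ differs in at most $9N$ points from the first coordinate of $\Phi(h_1)\cdots\Phi(h_N)$. Apply this to a product of $w$-values, written out letter by letter. As $w$ is a law in $\Gamma$, we get
\[
|\operatorname{supp}\xi(g)|\le9|w|\,l_w(g).
\]

Now consider
\[
g_n=(a_1f^Nbf^N)\cdots(a_nf^Nbf^N)\,(a_n^{-1}f^N)\cdots(a_1^{-1}f^N),
\]
where $N$ is independent of $n$ and so large that all gaps exceed $K$. We have $|g_n|=O(n)$, and $g_n\in w(G)$ because $b,f\in w(G)$. By Lemma~\ref{le:big}, the path $[E,g_nE]_K$ has exactly $n$ edges of type $D$ and none of type $D^{-1}$. These edges contribute the $n$ distinct points $a_1\cdots a_iHE$ to $\xi(g_n)$. Hence $l_w(g_n)\ge n/(9|w|)$.\qed

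\end{document}
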